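\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}

\numberwithin{equation}{section}

\begin{document}

\title[Antimonotonic bifurcations near cubic tangencies]{A short proof of persistent antimonotonic bifurcations for cubic homoclinic tangencies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary: 37C29, 37G25; Secondary: 37D05}

\keywords{Cubic homoclinic tangency, persistent tangencies, antimonotonicity, bounded distortion}

\begin{abstract}
In this paper, we give a short proof of a theorem of Kiriki and Soma on generic two-parameter unfoldings of a cubic homoclinic tangency of a dissipative planar saddle: cubically related contact-making and contact-breaking tangencies persist on an open set of parameters accumulating on the initial one.
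The proof rests on one distortion estimate and uses neither thickness nor invariant foliations.
The linearizing condition in the original statement is not needed.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

In the logistic family, periodic orbits are created but never destroyed as the parameter grows \cite{MT}.
Planar diffeomorphisms behave differently.
Newhouse \cite{N} proved that the unfolding of a homoclinic tangency produces persistent tangencies between basic sets, and Kan-Ko\c{c}ak-Yorke \cite{KKY} found that tangencies which create intersections are accompanied by tangencies which destroy them.
Tangencies of higher order are abundant in this context, see Mints-Turaev \cite{MiT} and references therein.
Kiriki and Soma \cite{KS} showed that, near a cubic tangency, creation and destruction coexist persistently for a geometric reason: they take place at the two folds of a cubic curve.
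We give a simpler proof of their main theorem, in the following form.

\begin{mtheorem}\label{main}
Let $\varphi$ be a $C^\infty$-diffeomorphism of $\mathbb{R}^2$ with a cubic homoclinic tangency $q$ of a dissipative saddle fixed point $p$, and let $\{\varphi_{\mu,\nu}\}$ be a $C^\infty$-family with $\varphi_{0,0}=\varphi$ which unfolds $q$ generically.
Then there is an open set $\mathcal{O}$ of parameters with $(0,0)\in\mathrm{Cl}(\mathcal{O})$ such that every point of $\mathcal{O}$ is $c(0)$ for a regular curve $c:(-\delta,\delta)\longrightarrow\mathcal{O}$ along which $\{\varphi_{c(t)}\}$ exhibits cubically related persistent contact-making and contact-breaking tangencies.
\end{mtheorem}

The terminology is recalled in Subsection \ref{defs}.
This is the first theorem of \cite{KS} with its $C^4$-linearizing hypothesis removed.
The second theorem of \cite{KS}, on strange attractors, is a separate result and is not treated here.

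The proof in \cite{KS} adapts the theory of Palis-Takens \cite{PT}.
It constructs thick Cantor sets for a piecewise linear map, carries their thickness through a singular conjugacy and a singular perturbation, extends two laminations to $C^1$-foliations, and applies Gap Lemma on curves of tangencies.
A further estimate, Accompanying Lemma, determines the direction in which the leaves move.
We keep the plan of confronting a fixed outside horseshoe with an inside horseshoe of the renormalized return map, but replace this apparatus by three observations.
\begin{enumerate}[(i)]
\item
By bounded distortion, each unstable leaf of the outside horseshoe has neighbors at every small scale.
\item
The inside horseshoe can be made of all but two laps of an iterate of the cubic map.
The tip of a fold is steered into it one iterate at a time: when the tip is about to fall into a gap, we pass to a neighboring leaf.
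\item
All leaves solve a uniform contraction, so they vary continuously together with their parameter derivatives.
Hence it suffices to compute the direction of the bifurcation for two saddles of the limit map.
\end{enumerate}
The heteroclinic connection between the outside and the inside, for which \cite{KS} refers to the quadratic case in \cite{PT}, is obtained here by a halving argument.

\begin{remark}
We quote only local facts on a single saddle: the stable manifold theorem, the $C^1$ $\lambda$-lemma, and the formula (\ref{local}), which is trivial for a linear saddle and takes the place of the linearizing hypothesis.
No lemma of \cite{KS} and no theorem on persistent tangencies is used.
\end{remark}

\begin{remark}
The use of two horseshoes is due to Newhouse \cite{N}; see also \cite{PT} and, for another approach to persistence, \cite{Cr}.
The cubic renormalization appears in \cite{G96,KS}.
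The trigonometric substitution in Subsection \ref{inside} and the computation (\ref{speed}) come from \cite{KS}.
Cross forms go back to Shilnikov \cite{Sh}, and Lemma \ref{distortion} is a standard kind of estimate for them, compare Palis-Yoccoz \cite{PY}.
The argument (ii) is a one-sided variant of the proof of Gap Lemma, in the spirit of the games of Schmidt \cite{Sc} and McMullen \cite{Mc}.
\end{remark}

\section{Definitions and settings}

\subsection{Cubically related tangencies}\label{defs}
We follow \cite{KS}.
Write $\omega=(\mu,\nu)$.
The continuation of an object is denoted by the same letter as the object.
The eigenvalues $\lambda,\sigma$ of $p$ satisfy $|\lambda|<1<|\sigma|$, and $p$ is \emph{dissipative} if $|\lambda\sigma|<1$.
Take $\omega$-dependent coordinates centered at $q$ in which $W^s(p)$ is $\{y=0\}$ and $W^u(p)$ is $\{y=u(x,\omega)\}$.
The tangency is \emph{cubic} if $u(\cdot,0)$ has a zero of order exactly three at $0$.
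It \emph{unfolds generically} if $\omega\mapsto(u,\partial_xu)(0,\omega)$ has an invertible differential at $\omega=0$.

A \emph{basic set} is a compact transitive hyperbolic set with dense periodic points.
In a one-parameter family, consider a quadratic tangency at $t=t_0$ between an unstable arc and a stable arc of basic sets.
It is \emph{contact-making} if, locally, the continuations of the arcs are disjoint for $t<t_0$ and meet transversely for $t>t_0$.
It is \emph{contact-breaking} if this holds with the inequalities reversed.
The family has \emph{cubically related persistent} tangencies of the two kinds if there are continuations of basic sets $\Lambda,\Gamma$ and parameter-dependent coordinates $(X,Y)$ near $q$, covering the square $(-5/2,5/2)^2$, such that the following hold for every $t$.
\begin{enumerate}[(a)]
\item
There are saddle periodic points $P^\pm\approx(\mp2,\pm2)$ with $W^s_{\mathrm{loc}}(P^\pm)$ $C^1$-close to $\{Y=\pm2\}$ and $W^u_{\mathrm{loc}}(P^\pm)$ close to $\{Y=3X-X^3\}$.
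\item
Arcs $l^{u,\pm}\subset W^u(\Lambda)$ and $l^{s,\pm}\subset W^s(\Gamma)$ have tangencies $r^\pm\approx(\pm1,\pm2)$, where $r^+$ is contact-making and $r^-$ is contact-breaking.
\item
The arcs $l^{u,\pm}$, $l^{s,\pm}$ are $C^1$-close to $W^u_{\mathrm{loc}}(P^\pm)$, $W^s_{\mathrm{loc}}(P^\pm)$ respectively.
\end{enumerate}
Our $\mathcal{O}$ will be a union of open sets $\mathcal{O}_n$.
The errors in (a) and (b) tend to zero as $n\to\infty$, and the error in (c) can be prescribed arbitrarily for each $n$.

\subsection{Local and global maps}
Only finitely many derivatives are needed, so \emph{smooth} will mean $C^r$, jointly in the variables and parameters, for a fixed large $r$.
By Gonchenko-Shilnikov-Turaev \cite[Lemmas 6 and 7]{G08}, there are smooth coordinates near $p$ with $W^s_{\mathrm{loc}}(p)=\{y=0\}$ and $W^u_{\mathrm{loc}}(p)=\{x=0\}$ such that, for large $m$, small $\omega$ and $(x,y)$ in a fixed box around $p$,
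\begin{equation}\label{local}
\varphi_\omega^m\bigl(x,\sigma^{-m}B_m(x,y,\omega)\bigr)=\bigl(\lambda^mA_m(x,y,\omega),y\bigr),
\end{equation}
where $A_m\to x$ and $B_m\to y$ in $C^r$ as $m\to\infty$.
For a linear saddle, $A_m=x$ and $B_m=y$.

\begin{setting}\label{set}
After replacing $q$ by an iterate and scaling the axes, the box is $[-2,2]^2$ and $q=(1,0)=\varphi^N(0,1)$ for some $N>0$.
Write $\varphi_\omega^N=(f,g)$ near $(0,1)$ and $\eta=y-1$.
The function $g(0,\cdot,\omega)$ differs from $u(\cdot,\omega)$ by a change of variable and a non-vanishing factor.
Since $u(\cdot,0)$ vanishes to order three, genericity allows us to take the values of $\partial_yg$ and $g$ at $(0,1)$ as new parameters $\mu$ and $\nu$.
Then
\begin{equation}\label{global}
\begin{aligned}
f&=1+a\eta+O(|x|+|\omega|+\eta^2),\\
g&=\nu+\mu\eta-b\eta^3+\eta^2g_1(y,\omega)+xg_2(x,y,\omega),\qquad g_1=O(|\omega|+\eta^2).
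\end{aligned}
\end{equation}
Here $b\neq0$, and $a\,g_2(0,1,0)\neq0$ because $\varphi^N$ is a diffeomorphism.
\end{setting}

\section{Horseshoes in cross form}

\subsection{Branches and leaves}
Let $T$ be a diffeomorphism depending smoothly on $\omega$, and $R=I\times J$ a closed rectangle.
A \emph{branch} of $T$ is a smooth map $(\alpha,\beta):R\longrightarrow\mathrm{Int}(R)$ with
$$T(x,\beta(x,t))=(\alpha(x,t),t),\qquad |\alpha_x|,|\alpha_t|,|\beta_x|,|\beta_t|\leq1/4.$$
Differentiating this identity shows that $\alpha_x$ and $\beta_t$ do not vanish.
When the coordinates are exchanged, $(\beta,\alpha)$ is a branch of $T^{-1}$.
A \emph{horseshoe} is a finite family of branches $(\alpha_i,\beta_i)$ with mutually disjoint ranges $\beta_i(R)$.

The orbit segments which follow a word $w=w_0\cdots w_{j-1}$ are the solutions of
\begin{equation}\label{orbit}
x_{l+1}=\alpha_{w_l}(x_l,y_{l+1}),\quad y_l=\beta_{w_l}(x_l,y_{l+1})\qquad(0\leq l<j).
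\end{equation}
Given $x_0=x$ and $y_j=t$, this is the fixed point equation of a $1/2$-contraction in the supremum norm.
We write $y_0=h_w(x,t)$, and call the graph of $h_w(\cdot,t)$ the \emph{level} $t$ of $w$.
Differentiation in $t$ gives
\begin{equation}\label{product}
\partial_th_w=\prod_{l<j}m_l,\qquad m_l=\frac{\beta_t}{1-\beta_xp_l},\qquad p_0=0,\quad p_{l+1}=\alpha_t+\alpha_xm_lp_l,
\end{equation}
where $p_l=\partial_tx_l/\partial_ty_l$ and the derivatives of the branch $w_l$ are taken at $z_l=(x_l,y_{l+1})$.
If $|p_l|\leq1$, then $|m_l|\leq1/3$ and $|p_{l+1}|\leq1$.
Thus $0<|\partial_th_w|\leq3^{-j}$, and the vertical cones are invariant and expanded.
By symmetry, the same holds for horizontal cones under $T^{-1}$.
So the solutions of (\ref{orbit}) for bi-infinite words form a hyperbolic set on which $T$ is conjugate to a full shift.
When $T$ is an iterate of $\varphi_\omega$, the orbit of this set is a basic set of $\varphi_\omega$.

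For an infinite word $w$, let $w|j$ be its first $j$ letters.
The strips filled by the levels of $w|j$ are nested, and shrink to the graph of a function $h_w(x)$.
These graphs are the local stable manifolds of the hyperbolic set, and are called \emph{stable leaves}.
Distinct words give disjoint leaves.
\emph{Unstable leaves} are defined by using $T^{-1}$.

\begin{lemma}\label{smooth}
The following hold in the $C^2$-topology with respect to both the arc variable and $\omega$.
\begin{enumerate}[\rm (i)]
\item
The stable leaf $h_w$ depends continuously on $w$.
\item
If a smooth family of arcs crosses the unstable manifold of a saddle transversely at some parameter then, near this parameter, its backward iterates contain arcs converging to any given compact arc of the stable manifold.
\end{enumerate}
The symmetric statements hold for $T^{-1}$.
\end{lemma}
\begin{proof}
The contraction rate of (\ref{orbit}) and the $C^3$-norm of its right hand side are bounded independently of the word.
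By the implicit function theorem, so is the $C^3$-norm of $h_{w|j}$ in $(x,t,\omega)$.
By the Arzel\`a-Ascoli theorem, uniform convergence therefore implies $C^2$-convergence, which proves (i).

For (ii), note that an iterate of the map has a branch on a small box around the saddle.
By the $C^1$ $\lambda$-lemma, a backward iterate of the arc contains a graph $y=\gamma(x,\omega)$ across the box with $|\gamma_x|\leq1/2$.
Its further preimages are given by (\ref{orbit}) with the end condition $y_j=\gamma(x_j,\omega)$.
This is still a $1/2$-contraction, so they converge in $C^2$ to the local stable manifold.
A fixed iterate extends this to any compact arc.
\end{proof}

\begin{lemma}\label{distortion}
Suppose that $K$ bounds the sides of $R$, the second derivatives of all $\alpha_i,\beta_i$, and the first derivatives of all $\log|\partial_t\beta_i|$, with respect to $(x,t)$.
Then there is a constant $D$ depending only on $K$ such that $\max_R|\partial_th_w|\leq D\min_R|\partial_th_w|$ for every finite word $w$.
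\end{lemma}
\begin{proof}
Let $\Delta$ denote differences between two solutions of (\ref{orbit}), and set $|\Delta z_l|=|\Delta x_l|+|\Delta y_{l+1}|$.
Since $|\Delta x_{l+1}|+|\Delta y_l|\leq|\Delta z_l|/2$, the sum $S=\sum_l|\Delta z_l|$ satisfies $S\leq2K+S/2$, that is, $S\leq4K$.
By (\ref{product}), there is $C=C(K)$ with
$$|\Delta p_{l+1}|\leq|\Delta p_l|/9+C|\Delta z_l|,\qquad \bigl|\Delta\log|m_l|\bigr|\leq C(|\Delta z_l|+|\Delta p_l|).$$
Summing the first inequality and then the second bounds $\Delta\log|\partial_th_w|$.
\end{proof}

\subsection{The outside horseshoe}

\begin{lemma}\label{outside}
There is $\rho\in(0,1)$ such that, for all small $\omega$, a fixed iterate of $\varphi_\omega$ has a horseshoe on $[-1,1]^2$ with the following properties.
The line $\{x=0\}$ is an unstable leaf, and for every unstable leaf $x=\xi(y)$ and every $r\in(0,1]$ there is an unstable leaf $x=\tilde\xi(y)$ with
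$$\rho r\leq|\tilde\xi-\xi|\leq r\quad\mbox{on }[-1,1].$$
\end{lemma}
\begin{proof}
We first find a transverse homoclinic point for $\omega=0$, as in \cite{KS}.
At heights of order $\sigma^{-m}$, the cubically tangent arc of $W^u(p)$ through $q$ has slope of order $|\sigma|^{-2m/3}$.
So it contains the points $(x,\sigma^{-m}B_m(x,y,0))$ with $x=\xi_m(y)$, $|y-1|\leq1/2$, where $\xi_m\to1$ in $C^1$.
For small $|\eta|$, their images under $\varphi^{m+N}$ have height
$$-b\eta^3+O(\eta^4)+\lambda^mA_mg_2,\qquad A_m\to1.$$
This function of $\eta$ changes sign.
At a zero, $|\eta|$ is of order $|\lambda|^{m/3}$, so the derivative $-3b\eta^2(1+o(1))+O(|\lambda|^m)$ is non-zero.

We thus have a transverse homoclinic orbit, passing through points $(0,y_*)$ and $(x_*,0)=\varphi^l(0,y_*)$ inside the box.
By transversality, the orbit segments of length $l$ near this one are smoothly parametrized by their initial $x$ and final $y$.
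For a new large $m$, the map $\varphi_\omega^{2m+l}$ has two branches on $[-1,1]^2$.
The first is given by (\ref{local}).
The second consists of $m$ steps near $p$, the $l$ steps just described, and $m$ more steps near $p$; it exists by (\ref{local}) and the implicit function theorem.
Their derivatives tend to zero as $m\to\infty$, and their values are
$$\bigl(O(\lambda^{2m}),O(\sigma^{-2m})\bigr)\quad\mbox{and}\quad\bigl(\lambda^m(x_*+o(1)),\sigma^{-m}(y_*+o(1))\bigr).$$
Fix $m$ large.
For small $\omega$, they form a horseshoe both for the map and for its inverse, and $\{x=0\}$ is the unstable leaf of a constant word.

Apply Lemma \ref{distortion} to the inverse.
Let $w$ be the word of $\xi$, and $d_j=\max|\partial_th_{w|j}|$.
Changing the letter $w_j$ gives a leaf $\tilde\xi$.
At each $y$, the two leaves lie on levels of $w|j$ which belong to the ranges of different branches.
So $\delta d_j/D\leq|\tilde\xi-\xi|\leq2d_j$, where $\delta>0$ is the distance between these ranges.
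We have $d_0=1$ and $d_j\to0$, while $d_{j+1}/d_j$ is bounded away from zero by (\ref{product}) and Lemma \ref{distortion}.
These bounds are uniform in $w$ and small $\omega$.
It remains to take the first $j$ with $2d_j\leq r$.
\end{proof}

We denote the basic set of this horseshoe by $\Lambda$.

\section{Return maps near cubic tangencies}

\subsection{Renormalization}
Let $n$ be large and even.
We give the point $(x,\sigma^{-n}B_n(x,y,\omega))$ the coordinates $(x,y)$.
By (\ref{local}), the return map $\varphi_\omega^{N+n}:(x,y)\mapsto(\bar x,\bar y)$ is then determined by
\begin{equation}\label{return}
\bar x=f(\lambda^nA_n,y,\omega),\qquad B_n(\bar x,\bar y,\omega)=\sigma^ng(\lambda^nA_n,y,\omega),
\end{equation}
where $A_n=A_n(x,y,\omega)$.
Let $\lambda_0,\sigma_0$ be the eigenvalues at $\omega=0$, and set
$$s=\mathrm{sign}(b),\qquad\varepsilon=(|b|\sigma_0^n)^{-1/2},\qquad G_n(x,y,\omega)=(\lambda/\lambda_0)^nA_n\,g_2(\lambda^nA_n,y,\omega).$$
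Define coordinates $(X,Y)$ and parameters $\bar\omega=(\bar\mu,\bar\nu)$ by
\begin{gather*}
x=1+sa\varepsilon X,\qquad y=1+\varepsilon Y,\\
\mu=s\sigma_0^{-n}\bar\mu,\qquad\nu=\sigma_0^{-n}\bigl(B_n(1,1,0)+\varepsilon\bar\nu\bigr)-\lambda_0^nG_n(1,1,0).
\end{gather*}
We restrict $\bar\omega$ to a closed disk $\Omega$ of radius at most $1/20$ centered at $(3,0)$.
Let $\psi_n:(X,Y)\mapsto(\bar X,\bar Y)$ be the return map in these coordinates, and $F(t)=-t^3+\bar\mu t+\bar\nu$.

\begin{lemma}\label{renorm}
As $n\to\infty$, $\psi_n$ converges to $\psi_\infty(X,Y)=(sY,F(sY))$ in $C^3$ on compact sets of $(X,Y,\bar\omega)$.
Moreover, uniformly on $\mathcal{D}_n=\{|x|\leq2,\ |Y|\leq\varepsilon^{-1/3}/2\}$,
\begin{equation}\label{far}
\bar X=sY+o(1+|Y|),\qquad
d\psi_n=\begin{pmatrix}o(1)&s+o(1)\\ o(1)&sF'(sY)+o(1+Y^2)\end{pmatrix}.
\end{equation}
\end{lemma}
\begin{proof}
By dissipativity, $\lambda_0^n$, $\omega$ and $\partial\omega/\partial\bar\omega$ are $O(\varepsilon^2)$.
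Hence $(\lambda/\lambda_0)^n$ and $(\sigma_0/\sigma)^n$ are $1+O(n\varepsilon^2)$ in $C^3$ with respect to $\bar\omega$.
The assertions on $\bar X$ follow at once from (\ref{global}), since $\varepsilon Y\to0$ on $\mathcal{D}_n$.
The second equation of (\ref{return}) becomes
$$\bar Y+e_1(\bar X,\bar Y)=F(sY)+\frac{Y^2g_1}{|b|\varepsilon}+e_2(X,Y),$$
where
\begin{align*}
e_1&=\varepsilon^{-1}\bigl((\sigma_0/\sigma)^nB_n(\bar x,\bar y,\omega)-B_n(1,1,0)\bigr)-\bar Y,\\
e_2&=\varepsilon^{-1}(\lambda_0\sigma_0)^n\bigl(G_n(x,y,\omega)-G_n(1,1,0)\bigr).
\end{align*}
Since $B_n\to y$ and $(\lambda_0\sigma_0)^n\to0$, the values of $e_1,e_2$ at the origin are $o(1)$, and their derivatives of orders one to three are uniformly $o(1)$.
The term containing $g_1$ is $O(\varepsilon Y^2+\varepsilon Y^4)$.
It tends to zero in $C^3$ on compact sets, and its $Y$-derivative is $o(1+Y^2)$ on $\mathcal{D}_n$.
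On $\mathcal{D}_n$ the right hand side has modulus at most $(1/8+o(1))/\varepsilon$, so there is a unique solution with $|\bar y-1|<1/2$.
Implicit differentiation completes the proof.
\end{proof}

For $\bar\omega=(3,0)$, the points $P^\pm=(\mp2,\pm2)$ are saddles of $\psi_\infty$, with period two if $s=1$ and fixed if $s=-1$.
Their stable manifolds contain the lines $Y=\pm2$.
The outer monotone branches of $F$ spread their local unstable manifolds over the arcs $\{Y=F(X),\ -3\leq\pm X\leq3/2\}$.
The stable manifold theorem applies also to non-invertible maps, and the local manifolds vary continuously in $C^2$, parameters included, when the family varies in $C^3$, see \cite[Appendix 1]{PT}.
So, for small $\Omega$ and large $n$, the continuations $P^\pm$ for $\psi_n$ have invariant manifolds
$$W^u_{\mathrm{loc}}(P^\pm)=\{Y=u^\pm(X),\ -3\leq\pm X\leq3/2\},\quad W^s_{\mathrm{loc}}(P^\pm)=\{Y=v^\pm(X),\ |X|\leq15\}.$$
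As $n\to\infty$, $u^\pm\to F$ and $v^\pm\to y^\pm(\bar\omega)$ in $C^2$ with respect to $(X,\bar\omega)$, where $y^\pm(\bar\omega)$ are the heights of the saddles of $\psi_\infty$.
We may assume that $|v^\pm\mp2|<1/2$ and $|\partial_Xv^\pm|<1$.

\subsection{Heteroclinic connections}

\begin{lemma}\label{connect}
For all large $n$ and all $\bar\omega\in\Omega$, $W^u(p)$ has transverse intersections with both $W^s_{\mathrm{loc}}(P^+)$ and $W^s_{\mathrm{loc}}(P^-)$.
\end{lemma}
\begin{proof}
A \emph{cubic arc of height} $L$ is the graph of a function $u$ on $|X|\leq\ell=2|L|^{1/3}+4$ with
$$u(0)=L,\qquad|u'(X)-3+3X^2|\leq(1+X^2)/10.$$
Its two \emph{tails} $|X|\geq3/2$ have slope less than $-1$, and integration gives
\begin{equation}\label{tails}
\pm\bigl(u(\pm3/2)-L\bigr)>1/2,\qquad\mp u(\pm\ell)\geq3|L|+32.
\end{equation}
If $|L|\leq100$, then $\ell<15$, and each of the graphs $v^\pm$ is crossed transversely by one of the tails.
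So it suffices to find such an arc in $W^u(p)$.

Let $100\leq H\leq1/(|a|\varepsilon)$ and $H'=\min\{H,\varepsilon^{-1/3}/2\}$.
Suppose that $W^u(p)\cap\mathcal{D}_n$ contains a graph $X=\xi(Y)$, $|Y|\leq H'$, with $|\xi'|\leq1$ and $|\xi(0)|\leq H$.
The line $\{x=0\}$ provides one for $H=1/(|a|\varepsilon)$.
By (\ref{far}), its $\psi_n$-image contains a graph over $|X|\leq H'/2$ with slope $F'(X)+o(1+X^2)$ and with value $L=\bar\nu+o(H)$ at $X=0$.
For large $n$, we have $|L|\leq H/2$ and $\ell\leq H'/2$, so the image contains a cubic arc of height $L$.
If $|L|>100$, then by (\ref{tails}) one tail covers the range $|Y|\leq|L|$, and on it $|X|\leq\ell\leq\min\{|L|,H'\}$.
Hence our supposition holds with $|L|$ in place of $H$.
Each repetition at least halves $H$, so we eventually reach $|L|\leq100$.
\end{proof}

\section{The inside horseshoe and Selection Lemma}

\subsection{The inside horseshoe}\label{inside}
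Let $\rho$ be the constant of Lemma \ref{outside}, and $D$ that of Lemma \ref{distortion} for $K=2$.
Fix an even $k>0$ with
\begin{equation}\label{M}
M=3^k\geq24D/\rho.
\end{equation}
Use the coordinates $(z,\theta)$ given by $X=10z$, $Y=2\cos\pi\theta$ on the rectangle $R=[-1,1]\times[1/M,1-1/M]$.
For $\bar\omega=(3,0)$, we have $F(2\cos\pi\theta)=-2\cos3\pi\theta$, and hence
$$\psi_\infty^k(X,2\cos\pi\theta)=\bigl(-2\cos(M\pi\theta/3),\,2\cos M\pi\theta\bigr).$$
The laps $i=1,\dots,M-2$ of this map have the cross forms
\begin{equation}\label{laps}
\beta_i=\begin{cases}(i+t)/M&(i\mbox{ even}),\\(i+1-t)/M&(i\mbox{ odd}),\end{cases}
\qquad\alpha_i=-\frac15\cos\frac{M\pi\beta_i}{3}.
\end{equation}
Their first and second derivatives are smaller than $1/4$, and $\partial_t\beta_i$ is constant.
By the implicit function theorem, after shrinking $\Omega$, the map $\psi_n^k$ has a horseshoe on $R$ with branches $C^2$-close to (\ref{laps}) for all $\bar\omega\in\Omega$ and all large $n$.
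We may assume that Lemma \ref{distortion} applies with $K=2$, and that each $\beta_i$ differs from (\ref{laps}) by less than $1/M^2$.

Let $\Gamma$ be the basic set of this horseshoe, and $Q$ the fixed point of the \emph{central} branch $i=(M-1)/2$.
The stable leaf $W^s_{\mathrm{loc}}(Q)$ is close to $\{Y=0\}$, so it crosses both $W^u_{\mathrm{loc}}(P^\pm)$ transversely near the origin.

\subsection{Selection Lemma}

\begin{lemma}[Selection Lemma]\label{select}
Fix a large $n$.
Suppose that compact arcs $l^u\subset W^u(p)$ and $l^s\subset W^s(Q)$ have a quadratic tangency in their interiors at $\bar\omega_*\in\mathrm{Int}(\Omega)$.
Then, for every $\bar\omega$ close to $\bar\omega_*$, an arc of $W^u(\Lambda)$ and an arc of $W^s(\Gamma)$ have a quadratic tangency.
As $\bar\omega\to\bar\omega_*$, this tangency tends to the given one, and the continuations of the two arcs tend to those of $l^u,l^s$ in $C^2$ with respect to the arc variable and the parameter.
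\end{lemma}
\begin{proof}
After applying a fixed iterate, we may assume that $l^s$ lies in $W^s_{\mathrm{loc}}(Q)\cap\mathrm{Int}(R)$.
The arc $l^u$ is the image of a subarc of the leaf $\{x=0\}$ of $\Lambda$ under a fixed iterate $G$.
Near the tangency, it is a graph $\theta=u_*(z)$ over a small interval $I'$.
We assume that it touches $l^s$ from below; otherwise replace maxima by minima in what follows.

\smallskip
\noindent\emph{Step 1: neighbors at every scale.}
By Lemma \ref{smooth}\,(i), unstable leaves $\xi,\tilde\xi$ near $\{x=0\}$ are $C^2$-close to it, so their $G$-images give graphs $u,\tilde u$ over $I'$.
If $(z,u(z))=G(\xi(y),y)$, the mean value theorem shows that
$$|\tilde u(z)-u(z)|=(\chi+o(1))\,|\tilde\xi(y)-\xi(y)|.$$
Here $\chi>0$ is the modulus of the $\theta$-component of $\partial_xG$ modulo the tangent line at the tangency.
The term $o(1)$ is small when $I'$ is small, the leaves are near $\{x=0\}$, and $\bar\omega$ is near $\bar\omega_*$.
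Restrict these so that $\chi+o(1)$ varies by a factor less than $2$.
By Lemma \ref{outside}, for each such $u$ and each small $r>0$, there is then a $\tilde u$ with
\begin{equation}\label{neighbor}
\rho r/2\leq|\tilde u-u|\leq r\quad\mbox{on }I'.
\end{equation}

\smallskip
\noindent\emph{Step 2: avoiding the gaps.}
Let $w$ be a word of large length $j$ for the inside horseshoe.
We say that $u$ \emph{touches} the level $t$ of $w$ if $\max_{I'}(u-h_w(\cdot,t))=0$.
The pair $(u,w)$ is \emph{good} if this holds for some $t\in[2/M,1-2/M]$.
We claim that, if $(u,w)$ is good, then so is $(u^\flat,wi)$ for some letter $i$ and some graph $u^\flat$ with $|u^\flat-u|\leq3^{-j}$.

Set $d=\max|\partial_th_w|\leq3^{-j}$, and take $\tilde u$ from (\ref{neighbor}) with $r=d/(2DM)$.
By Lemma \ref{distortion}, the function $\tau\mapsto\max_{I'}(\tilde u-h_w(\cdot,\tau))$ is monotone, with difference quotients of modulus between $d/D$ and $d$.
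Its value at $t$ has modulus between $\rho r/2$ and $r$.
So $\tilde u$ touches a level $\tilde t$ with
$$\frac6M\leq\frac{\rho}{4D}\leq|M\tilde t-Mt|\leq\frac12,$$
where the first inequality is (\ref{M}).
Hence one of $Mt,M\tilde t$ has distance at least $3/M$ from $\mathbb{Z}$.
Call it $Mt^\flat$, let $u^\flat\in\{u,\tilde u\}$ be the corresponding graph, and let $i\in\{1,\dots,M-2\}$ be the integer part of $Mt^\flat$.
By (\ref{laps}), $t^\flat$ separates the values of $\beta_i(\cdot,2/M)$ from those of $\beta_i(\cdot,1-2/M)$.
Therefore the level $t^\flat$ of $w$ lies between the levels $2/M$ and $1-2/M$ of $wi$.
By the intermediate value theorem, $(u^\flat,wi)$ is good.

\smallskip
\noindent\emph{Step 3: the limit.}
Start with the word consisting of $j_0$ central letters, where $j_0$ is large.
The leaf $W^s_{\mathrm{loc}}(Q)$ lies strictly between its levels $2/M$ and $1-2/M$.
So this word forms a good pair with $u_*$ at $\bar\omega_*$, and with the continuation of $u_*$ at every nearby $\bar\omega$.
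Fix such an $\bar\omega$ and repeat Step 2.
The leaves of $\Lambda$ move by $O(3^{-j})$ at the $j$-th stage.
So they remain in the range of Step 1 and converge to a leaf within $O(3^{-j_0})$ of $\{x=0\}$.
Its graph $u$ and the resulting infinite word $w$ satisfy
$$\max_{I'}(u-h_w)=0.$$
As $\bar\omega\to\bar\omega_*$, we can let $j_0\to\infty$.
The words of both leaves then tend to the constant words, and Lemma \ref{smooth}\,(i) gives the asserted $C^2$-convergence.
In particular, the maximum is attained in the interior of $I'$ and is non-degenerate, so it is a quadratic tangency.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Outline of the proof}
We have chosen $\rho$, $M$ and $\Omega$ in this order, independently of $n$.
For each large $n$, we find a parameter at which $P^+$ and $P^-$ both have homoclinic tangencies.
We replace these by two tangencies between $W^u(p)$ and $W^s(Q)$, and make both persistent by Selection Lemma.

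\subsection{Persistent tangencies at the two folds}

\begin{proof}[Proof of Theorem \ref{main}]
The function $u^\pm-v^\pm$ has a single critical point near $X=\pm1$.
It is a non-degenerate maximum for the sign $+$ and a non-degenerate minimum for the sign $-$.
Let $E_n^\pm(\bar\omega)$ be the critical value.
As $n\to\infty$, it converges in $C^1$ to
$$E^\pm(\bar\omega)=\bar\nu\pm2(\bar\mu/3)^{3/2}-y^\pm(\bar\omega).$$
We have $y^\pm=F(y^\mp)$ if $s=1$, and $y^\pm=F(-y^\pm)$ if $s=-1$.
Differentiating at $(3,0)$ gives $dy^\pm=\pm d\bar\mu/4+d\bar\nu/(1+9s)$.
Thus, at $(3,0)$,
\begin{equation}\label{speed}
E^\pm=0,\qquad\frac{\partial E^\pm}{\partial\bar\mu}=\pm\frac34,\qquad\frac{\partial E^\pm}{\partial\bar\nu}=\frac{9s}{1+9s}\geq\frac9{10}.
\end{equation}
In particular, the differential of $(E^+,E^-)$ is invertible.
So, for large $n$, $(E_n^+,E_n^-)$ has a non-degenerate zero $\bar\omega_n$, with $\bar\omega_n\to(3,0)$ and $\partial E_n^\pm/\partial\bar\nu>1/2$ there.

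Fix such an $n$.
By Lemma \ref{connect} and Subsection \ref{inside}, $W^u(p)$ crosses $W^s(P^\pm)$ and $W^s(Q)$ crosses $W^u(P^\pm)$ transversely.
By Lemma \ref{smooth}\,(ii), $W^u(p)$ and $W^s(Q)$ contain graphs arbitrarily close to $u^\pm$ and $v^\pm$ respectively, in $C^2$ with respect to $(X,\bar\omega)$ for $\bar\omega$ near $\bar\omega_n$.
The critical values of their differences are $C^1$-close to $E_n^\pm$, and therefore have a common zero $\bar\omega_*$ near $\bar\omega_n$.
At $\bar\omega_*$, the manifolds $W^u(p)$ and $W^s(Q)$ have quadratic tangencies near both $(1,2)$ and $(-1,-2)$.

Apply Selection Lemma to each of them.
We obtain an open neighborhood $\mathcal{N}_n\subset\Omega$ of $\bar\omega_*$ such that, for every $\bar\omega\in\mathcal{N}_n$, there are arcs $l^{u,\pm}\subset W^u(\Lambda)$ and $l^{s,\pm}\subset W^s(\Gamma)$ with quadratic tangencies $r^\pm\approx(\pm1,\pm2)$.
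Their continuations are as $C^2$-close as we wish to $u^\pm$ and $v^\pm$.
Hence the height of $l^{u,+}$ above $l^{s,+}$ has a non-degenerate maximum near $X=1$, the height of $l^{u,-}$ above $l^{s,-}$ has a non-degenerate minimum near $X=-1$, and both critical values have positive $\bar\nu$-derivative.
When a maximum rises through zero, two transverse intersections appear.
When a minimum rises through zero, two disappear.
So $r^+$ is contact-making and $r^-$ is contact-breaking with respect to $\bar\nu$, and the conditions (a)--(c) of Subsection \ref{defs} hold at every point of $\mathcal{N}_n$.

Let $\mathcal{O}_n$ be the open set corresponding to $\mathcal{N}_n$ in the original parameter plane, and $\mathcal{O}$ the union of the $\mathcal{O}_n$ over all large even $n$.
The sets $\mathcal{O}_n$ converge to $(0,0)$, so $(0,0)\in\mathrm{Cl}(\mathcal{O})$.
For any $(\bar\mu,\bar\nu)\in\mathcal{N}_n$, a short segment $t\mapsto(\bar\mu,\bar\nu+t)$ in $\mathcal{N}_n$ gives the required regular curve $c$.
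This completes the proof.
\end{proof}

\end{document}
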